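\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calS}{\mathcal S}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\fsub}{\operatorname{fsub}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Almost completely decomposable groups of bounded type]
{Almost completely decomposable groups of bounded representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

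\begin{abstract}
Let $T$ be a finite inverted forest of $p$-reduced types. We determine all $m$
for which the indecomposable almost completely decomposable groups with critical
types in $T$ and regulator quotient of exponent dividing $p^m$ have bounded rank.
We do the same for homocyclic regulator quotients. This completes a
classification pursued by Arnold, Mader, Mutzbauer and Solak. When $T$ consists
of a point and a chain, the groups are classified by a monomorphism category over
$\Z/p^m$. In particular, $(1,2)$-groups have bounded type exactly for $m\le 5$,
and for $m=5$ there are $40$ near-isomorphism classes of indecomposable groups in
which all three types are critical.

\vskip5pt
{\it Key words and phrases. almost completely decomposable groups,
representation type, monomorphism categories, representations of posets, tiled
orders.}

{\it MSC2020: 20K15, 16G20, 16G30, 16G60.}
\end{abstract}

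\maketitle

\section{Introduction}

In what follows $p$ is a prime, $m\ge1$ and $\Lambda=\Z/p^m$. All
$\Lambda$-modules are finite. Unless it is said to be finite, a group is
torsion-free abelian of finite rank. The disjoint union of chains with
$a_1,\dots,a_r$ elements is written $(a_1,\dots,a_r)$.

\subsection{Background}

A group $G$ is almost completely decomposable if it contains a direct sum of rank
one groups with finite index. The types of these rank one groups are the critical
types of $G$. There is a canonical subgroup of this kind, the regulator $R$. Such
groups cannot be classified in general, so one fixes a finite poset $T$ of types
and a bound for the exponent of $G/R$.

We work in the standard setting. The poset $T$ is an {\bf inverted forest}, which
means that the elements above any given element form a chain. It is also
{\bf $p$-reduced}, which means that no rank one group with type in $T$ is
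$p$-divisible. A {\bf $(T,p^m)$-group} is an almost completely decomposable group
whose critical types lie in $T$ and which satisfies $p^mG\subseteq R$. It is
{\bf homocyclic} if $G/R$ is a free $\Lambda$-module. A class of groups has
{\bf bounded type} if the ranks of its indecomposable members are bounded. The
problem is to find the pairs $(T,m)$ of bounded type.

Arnold and Dugas \cite{AD} related this problem to representations of posets over
$\Lambda$. For $m=1$ it comes down to Kleiner's theorem \cite{Kl}. For $m\ge2$
the first interesting typeset is $(1,2)$.

\begin{thm}[\cite{MS}]\label{thm:MS}
There are exactly four near-isomorphism classes of indecomposable
$((1,2),p^3)$-groups in which all three types are critical.
\end{thm}

Mutzbauer and Solak left open in \cite{MS} at which exponent the number of
classes becomes infinite. Arnold, Mader, Mutzbauer and Solak then took up the
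general problem. They gave lists of unbounded cases in \cite{A12,A14,A16}. For
$(1,2)$ the type is known to be bounded if $m\le4$ and unbounded if $m\ge6$, see
\cite{A12,A14}. The next typeset was settled completely.

\begin{thm}[\cite{A13}]\label{thm:13}
The $((1,3),p^m)$-groups have bounded type if and only if $m\le3$. For $m=3$
there are exactly six near-isomorphism classes of indecomposable groups in which
all four types are critical.
\end{thm}

Further bounded cases were treated one at a time by matrix reductions. Among them
are $(2,2)$ with $m=2$ \cite{So}, and the homocyclic groups for $(2,2)$ and for
$(1,5)$ with $m=3$ \cite{A15,A17}.

\subsection{Main results}

We decide all cases. The {\bf core} of $T$ is obtained by deleting the elements
that lie above every minimal element. If $T$ has two minimal elements, its core
has the form $(a,b)$.

\begin{mainthm}\label{thm:A}
Let $T$ be a finite $p$-reduced inverted forest and $m\ge2$. The
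$(T,p^m)$-groups have bounded type if and only if $T$ is a chain or the core of
$T$ is one of the following:
\begin{enumerate}
\item $(1,1)$, with $m$ arbitrary;
\item $(1,2)$, with $m\le5$;
\item $(1,3)$ or $(1,4)$, with $m\le3$;
\item $(1,b)$ for any $b$, $(2,2)$, $(2,3)$ or $(2,4)$, with $m=2$.
\end{enumerate}
\end{mainthm}

For $s\ge0$ let $W_s$ be the poset with minimal elements $\alpha,\beta,\gamma$
and a chain $\rho_1<\dots<\rho_s$ lying above $\alpha$ and $\beta$ but not above
$\gamma$. Thus $W_0=(1,1,1)$.

\begin{mainthm}\label{thm:B}
Let $T$ be a finite $p$-reduced inverted forest and $m\ge2$. The homocyclic
$(T,p^m)$-groups have bounded type if and only if $T$ is a chain or the core of
$T$ is one of the following:
\begin{enumerate}
\item $(1,1)$ or $(1,2)$, with $m$ arbitrary;
\item $(1,3)$, with $m\le5$;
\item $(1,4)$, $(1,5)$ or $(2,2)$, with $m\le3$;
\item $(1,b)$ for any $b$, $(2,3)$, $(2,4)$ or $W_s$ for any $s$, with $m=2$.
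\end{enumerate}
\end{mainthm}

Some comments on the statements and the proofs follow.

\begin{enumerate}[label=(\roman*)]
\item {\bf What is new.} The main point is that the lists are complete. To our
knowledge, boundedness was not known for $(1,2)$ with $m=5$, for $(1,4)$ with
$m=3$, or for $(2,3)$ and $(2,4)$ with $m=2$ in Theorem \ref{thm:A}. The same
applies to $(1,3)$ with $m=5$, and to $(2,4)$ and $W_s$ $(s\ge1)$ with $m=2$, in
Theorem \ref{thm:B}. We claim no novelty for the unbounded cases, which are the
subject of \cite{A12,A14,A16}, but we include short proofs.

\item {\bf Systems of submodules.} The matrix reductions mentioned above work
with an embedding of $G/R$ into the free module $R/p^mR$. We keep only $G/R$ and
the kernels of certain projections of this embedding. Since free
$\Lambda$-modules are injective, the embedding can be rebuilt from the kernels
(Theorem \ref{thm:bij}).

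\item {\bf Monomorphism categories.} For $T=(1,b)$ the kernels form an arbitrary
chain of submodules. So the classification of $((1,2),p^m)$-groups is exactly
Birkhoff's problem \cite{Bi} on subgroups of finite $p^m$-bounded abelian groups.
The numbers of indecomposable groups obtained in this way are given in
Section \ref{sec:ex}.

\item {\bf Related constructions.} Systems of subgroups of a regulator quotient
have been used before under the name anti-representations, see \cite{Ma}.
Reductions between categories of poset representations over uniserial rings are
studied by Arnold and Simson \cite{AS}. Our use of injective envelopes is a
variant of the minimal monomorphism of Ringel and Schmidmeier \cite{RS}. The
finiteness results we rely on are due to Kleiner, Plahotnik,
Zavadskii--Kirichenko and Gao--K\"ulshammer--Kvamme--Psaroudakis. They are stated
in Section \ref{subsec:known}.
\end{enumerate}

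\subsection{Outline of the paper}
Section 2 collects the facts we need about groups, submodules and tiled orders.
In Section 3 we translate $(T,p^m)$-groups into systems of submodules. Section 4
treats forests with two minimal elements. Section 5 treats the remaining forests
and finishes the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Section 6
contains numbers and an example.

\section{Regulators and systems of submodules}

\subsection{Almost completely decomposable groups}
Our references are \cite{Ar,Ma}. From now on $T$ is a non-empty finite
$p$-reduced inverted forest. For a type $\tau$, the elements of $G$ of type at
least $\tau$ form a pure subgroup $G(\tau)$, and every homomorphism $G\to G'$
maps $G(\tau)$ into $G'(\tau)$.

Let $G$ be almost completely decomposable with critical types in $T$. Let
$G^\sharp(\tau)$ be the pure subgroup generated by the elements of type $>\tau$.
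Then $G(\tau)=R_\tau\oplus G^\sharp(\tau)$, where $R_\tau$ is a direct sum of
rank one groups of type $\tau$. The subgroups $\bigoplus_{\tau\in T}R_\tau$
obtained in this way have finite index, and their intersection is the regulator
\cite[Chapter 4]{Ma}.

Since $T$ is an inverted forest, $G^\sharp(\tau)$ is $G(\tau^+)$ for the unique
upper neighbour $\tau^+$ of $\tau$, and is zero if $\tau$ is maximal. Hence all
these subgroups coincide, and the regulator satisfies
\begin{equation}\label{eq:reg}
R=\bigoplus_{\tau\in T}R_\tau=\sum_{\tau\in T}G(\tau),\qquad
G(\tau)=R(\tau)=\bigoplus_{\sigma\ge\tau}R_\sigma .
\end{equation}
Conversely, let $R=\bigoplus_{\tau\in T}R_\tau$ be a completely decomposable
subgroup of finite index such that $R(\tau)$ is pure in $G$ for all $\tau\in T$.
Then $R(\tau)=G(\tau)$, so $R$ is the regulator.

By \eqref{eq:reg}, homomorphisms preserve regulators. The $(T,p^m)$-groups are
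closed under direct sums and summands, and so are the homocyclic ones. If
$T'\subseteq T$, every $(T',p^m)$-group is a $(T,p^m)$-group.

Two groups $G$ and $G'$ are {\bf nearly isomorphic} if for each $n\ge1$ there is
a monomorphism $G\to G'$ whose cokernel is finite of order prime to $n$. This is
an equivalence relation, and it preserves decompositions by Arnold's theorem.

\begin{thm}[{\cite[Corollary 12.9]{Ar}}]\label{thm:Arnold}
If $G$ is nearly isomorphic to $H_1\oplus H_2$, then $G=G_1\oplus G_2$ with $G_i$
nearly isomorphic to $H_i$.
\end{thm}

\begin{lem}\label{lem:lift}
Let $\sigma\le\tau$ in $T$, and let $A$ and $B$ be direct sums of rank one groups
of types $\sigma$ and $\tau$ respectively. Then $A/p^mA$ is a free
$\Lambda$-module of rank $\rk A$, and every homomorphism $A/p^mA\to B/p^mB$ is
induced by a homomorphism $A\to B$.
\end{lem}

\begin{proof}
We may assume that $A$ and $B$ have rank one. As they are not $p$-divisible, we
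may assume that both lie between $\Z$ and $\Z_{(p)}$. This gives the first claim.
There is a positive integer $c$ with $cA\subseteq B$. Let $c'$ be its part prime
to $p$. The inclusion $c'A\subseteq B$ holds after localizing at any prime, so it
holds. Multiplication by $c'$ induces an isomorphism $A/p^mA\to B/p^mB$, and
every homomorphism is an integer multiple of this one.
\end{proof}

\subsection{Systems of submodules}
A $\Lambda$-module is injective if and only if it is free. We write $I(U)$ for
the injective envelope of $U$. Its rank is $d(U)=\dim_{\F_p}\soc U$. We use two
standard consequences of the uniqueness of injective envelopes.
\begin{itemize}
\item An isomorphism between submodules of free modules $F$ and $F'$ of the same
rank extends to an isomorphism $F\to F'$.
\item If $\bigoplus_jU^j$ is a submodule of a free module $F$, then
$F=F^0\oplus\bigoplus_jF^j$, where $F^j$ is an injective envelope of $U^j$.
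\end{itemize}

Let $P$ be a finite poset. An object of $\sub(P,m)$ is a $\Lambda$-module $U$
with submodules $U_v$ $(v\in P)$ such that $U_v\subseteq U_w$ for $v\le w$.
Morphisms are homomorphisms that preserve these submodules. Let $\fsub(P,m)$ be
the full subcategory where $U$ is free. Both categories are Krull--Schmidt. Such
a category has {\bf finite type} if it has finitely many indecomposable objects
up to isomorphism. As $\Lambda$ is finite, this means that $d(U)$ is bounded on
the indecomposable objects. We write $P^*$ for $P$ with a new greatest element.

\begin{lem}\label{lem:hull}
The assignment $(U;U_v)\mapsto(I(U);U_v)$ is a bijection from the isomorphism
classes of indecomposable objects of $\sub(P,m)$ with $U=\sum_vU_v$ to those of
the indecomposable objects of $\fsub(P,m)$ other than $(\Lambda;0)$. In
particular, $\sub(P,m)$ has finite type if and only if $\fsub(P^*,m)$ has.
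\end{lem}

\begin{proof}
Let $(F;U_v)$ be an object of $\fsub(P,m)$ and put $U=\sum_vU_v$. The object is
the direct sum of $(I(U);U_v)$ and copies of $(\Lambda;0)$. Isomorphisms and
decompositions of $(U;U_v)$ extend to $I(U)$. Those of $(I(U);U_v)$ restrict to
$U$, and a non-zero summand of $I(U)$ meets $U$. This proves the first claim. The
objects of $\sub(P^*,m)$ that are the sum of their submodules are the same as the
objects of $\sub(P,m)$, which gives the second.
\end{proof}

\subsection{Finiteness theorems}\label{subsec:known}
Subposets always carry the induced order. Let $N$ be the poset on
$n_1,\dots,n_4$ whose only strict relations are $n_1<n_2$, $n_3<n_2$ and
$n_3<n_4$. The {\bf critical posets} are
$$(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4),$$
where $(N,4)$ is the disjoint union of $N$ and a chain with four elements. Each
is isomorphic to its opposite.

\begin{thm}[\cite{Kl}]\label{thm:Kleiner}
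The category $\sub(P,1)$ has finite type if and only if $P$ has no critical
subposet.
\end{thm}

Let $\calS_n(\Lambda)$ be the monomorphism category of chains
$U_1\subseteq\dots\subseteq U_n$ of $\Lambda$-modules. It is $\sub(P,m)$ for a
chain $P$ with $n-1$ elements.

\begin{thm}[\cite{Pl}, see also {\cite[Section 2.3]{Kv}}]\label{thm:Pl}
The category $\calS_n(\Lambda)$ has finite type if and only if $n=1$, or $m\le2$,
or $n=2$ and $m\le5$, or $n\le4$ and $m=3$.
\end{thm}

A representation of a quiver by $\Lambda$-modules is {\bf monic} if, at each
vertex, the map from the direct sum over the incoming arrows is injective. For
$m=2$, the non-injective indecomposable monic representations correspond to the
indecomposable representations over $\F_p$ \cite{GKKP}. Together with Gabriel's
theorem this gives the next result.

\begin{thm}[\cite{GKKP}, see also {\cite[Section 3]{Kv}}]\label{thm:GKKP}
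A Dynkin quiver has only finitely many indecomposable monic representations over
$\Z/p^2$.
\end{thm}

Finally, let $V$ be a finite set and let $c_{vw}$ $(v,w\in V)$ be integers with
$c_{vv}=0$, $c_{uv}+c_{vw}\ge c_{uw}$, and $c_{vw}+c_{wv}>0$ for $v\ne w$. The
matrices with $(v,w)$-entry in $p^{c_{vw}}\Z_p$ form a {\bf tiled order}
$\Gamma$ over the $p$-adic integers. Regard its rows $\Gamma_v$ as lattices in
$\Q_p^V$.

\begin{thm}[\cite{ZK}, see also {\cite[Chapter 13]{Si}}]\label{thm:ZK}
The order $\Gamma$ has finitely many indecomposable lattices if and only if the
set $\{p^i\Gamma_v:i\in\Z,\ v\in V\}$, ordered by inclusion, has no critical
subposet.
\end{thm}

\section{From groups to systems of submodules}

\subsection{The kernel functor}

\begin{defn}
Let $\calS(T,m)$ be the full subcategory of $\sub(T^{\rm op},m)$ whose objects
$(U;K_\tau)$ satisfy
\begin{equation}\label{eq:sep}
\bigcap_{\sigma\not\ge\tau}K_\sigma=0\qquad\text{for all }\tau\in T.
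\end{equation}
An empty intersection is $U$. We put $K_\tau^-=\bigcap_{\sigma<\tau}K_\sigma$.
\end{defn}

It is enough to require \eqref{eq:sep} for minimal $\tau$, because the index set
grows with $\tau$.

\begin{constr}
Let $G$ be a $(T,p^m)$-group with regulator $R=\bigoplus R_\tau$. Put $U=G/R$ and
$F_\tau=R_\tau/p^mR_\tau$. Multiplication by $p^m$ gives a monomorphism
$$u=(u_\tau)_\tau:U\longrightarrow\bigoplus_{\tau\in T}F_\tau,\qquad
g+R\mapsto p^mg+p^mR .$$
Define $K_\tau=\bigcap_{\sigma\le\tau}\Ker u_\sigma$ and $\Phi G=(U;K_\tau)$.
\end{constr}

Note that $K_\tau^-=\bigcap_{\sigma<\tau}\Ker u_\sigma$. So $u_\tau$ induces an
embedding $K_\tau^-/K_\tau\to F_\tau$, and
\begin{equation}\label{eq:rank}
\rk R_\tau\ge d(K_\tau^-/K_\tau).
\end{equation}
We call $G$ {\bf minimal} if equality holds for all $\tau$. For a second group
$G'$ we use the same notation with primes.

\begin{lem}\label{lem:dense}
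The construction $\Phi$ is an additive functor from $(T,p^m)$-groups to
$\calS(T,m)$. Every object of $\calS(T,m)$ is isomorphic to $\Phi G$ for some
minimal $G$.
\end{lem}

\begin{proof}
Consider first any group $G$ between $R$ and $p^{-m}R$, and define $u$ and
$K_\tau$ as above. The set of $\sigma\not\ge\tau$ is closed downwards. So $g+R$
lies in $\bigcap_{\sigma\not\ge\tau}K_\sigma$ if and only if
$p^mg\in R(\tau)+p^mR$, that is, if and only if $g+R$ meets $\Q R(\tau)$. Hence
\eqref{eq:sep} holds if and only if all $R(\tau)$ are pure in $G$. By Section 2.1
this says that $R$ is the regulator.

Let $f:G\to G'$ be a homomorphism of $(T,p^m)$-groups, and let $\varphi:U\to U'$
be the induced map. The component $f_{\tau\sigma}:R_\sigma\to R'_\tau$ vanishes
unless $\sigma\le\tau$. Writing a bar for reduction modulo $p^m$, we get
\begin{equation}\label{eq:mor}
u'_\tau\varphi=\sum_{\sigma\le\tau}\bar f_{\tau\sigma}u_\sigma
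\qquad(\tau\in T).
\end{equation}
Thus $\varphi(K_\tau)\subseteq K'_\tau$. Taking $f=1$ shows that $\Phi G$ does
not depend on the decomposition of $R$. So $\Phi$ is an additive functor.

Now let $(U;K_\tau)$ be an object of $\calS(T,m)$. Put
$F_\tau=I(K_\tau^-/K_\tau)$, and extend the canonical map $K_\tau^-\to F_\tau$ to
a map $u_\tau:U\to F_\tau$. Induction on $\tau$ gives
$$\bigcap_{\sigma\le\tau}\Ker u_\sigma=K_\tau^-\cap\Ker u_\tau=K_\tau .$$
By \eqref{eq:sep}, the map $u=(u_\tau)$ is injective. Choose a direct sum
$R_\tau$ of rank one groups of type $\tau$ with $R_\tau/p^mR_\tau=F_\tau$. Put
$R=\bigoplus R_\tau$ and
$$G=\{x\in p^{-m}R:\ p^mx+p^mR\in u(U)\}.$$
By the first paragraph, $R$ is the regulator of $G$. The group $G$ is minimal and
$\Phi G\cong(U;K_\tau)$.
\end{proof}

\begin{lem}\label{lem:full}
Every morphism $\varphi:\Phi G\to\Phi G'$ is induced by a homomorphism
$f:G\to G'$. If $\varphi$ is an isomorphism and $\rk R_\tau=\rk R'_\tau$ for all
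$\tau$, then $f$ can be chosen to induce an isomorphism $R/pR\to R'/pR'$.
\end{lem}

\begin{proof}
The map $\varphi$ induces a map $K_\tau^-/K_\tau\to K'^-_\tau/K'_\tau$. These
modules are embedded in $F_\tau$ and $F'_\tau$, and we extend the map to
$\bar f_{\tau\tau}:F_\tau\to F'_\tau$. Under the extra hypotheses we choose
$\bar f_{\tau\tau}$ to be an isomorphism.

The map $u'_\tau\varphi-\bar f_{\tau\tau}u_\tau$ vanishes on $K_\tau^-$, which is
the kernel of $(u_\sigma)_{\sigma<\tau}$. Since $F'_\tau$ is injective, there are
maps $\bar f_{\tau\sigma}:F_\sigma\to F'_\tau$ for $\sigma<\tau$ such that
\eqref{eq:mor} holds. By Lemma \ref{lem:lift} the triangular matrix
$(\bar f_{\tau\sigma})$ lifts to a map $f:R\to R'$, which we extend to $\Q R$.

If $g\in G$ and $\varphi(g+R)=g'+R'$, then \eqref{eq:mor} gives
$f(p^mg)\in p^mg'+p^mR'$. Hence $f(g)\in g'+R'$. So $f$ maps $G$ into $G'$ and
induces $\varphi$. Under the extra hypotheses the matrix
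$(\bar f_{\tau\sigma})$ is invertible, because its diagonal entries are.
\end{proof}

\subsection{Indecomposable groups}

\begin{prop}\label{prop:near}
Two $(T,p^m)$-groups $G$ and $G'$ are nearly isomorphic if and only if
$\Phi G\cong\Phi G'$ and $\rk R_\tau=\rk R'_\tau$ for all $\tau\in T$.
\end{prop}

\begin{proof}
Suppose that $h:G\to G'$ is a monomorphism whose cokernel has finite order $c$
prime to $p$. Then $ch^{-1}$ is a homomorphism $G'\to G$. As $c$ is a unit of
$\Lambda$, the morphism $\Phi h$ is invertible. Also
$\rk G(\tau)=\rk G'(\tau)$ for all $\tau$, so $\rk R_\tau=\rk R'_\tau$ by
\eqref{eq:reg}.

Conversely, take $f$ as in the second part of Lemma \ref{lem:full}, and take an
isomorphism $\theta:R\to R'$. Let $n\ge1$, and let $n'$ be its part prime to $p$.
Choose an integer $c$ with $c\equiv1\pmod{p^m}$ and $c\equiv0\pmod{n'}$. Since
$(1-c)G\subseteq R$, the map $h=cf+(1-c)\theta$ sends $G$ into $G'$. It induces a
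bijection $R/qR\to R'/qR'$ for every prime $q$ dividing $pn'$.

The localizations of $R$ and $R'$ at $p$ are free over $\Z_{(p)}$, so $h$ is
injective. An injective endomorphism of a group of finite rank has finite
cokernel, so $R'/hR$ is finite. Its order is prime to $pn'$, because $R'=hR+qR'$
for the primes $q$ above. Finally $|G/R|=|G'/R'|$ gives $[G':hG]=[R':hR]$.
\end{proof}

\begin{thm}\label{thm:bij}
The functor $\Phi$ induces a bijection from the near-isomorphism classes of
indecomposable $(T,p^m)$-groups of rank greater than one to the isomorphism
classes of indecomposable objects of $\calS(T,m)$. The group corresponding to
$(U;K_\tau)$ has regulator quotient $U$, and $\rk R_\tau=d(K_\tau^-/K_\tau)$.
\end{thm}

\begin{proof}
For an object $X$ let $G_X$ be a minimal group with $\Phi G_X\cong X$. Let $G$ be
indecomposable of rank greater than one. By \eqref{eq:rank} and Proposition
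\ref{prop:near}, $G$ is nearly isomorphic to the direct sum of $G_{\Phi G}$ and
some rank one groups. By Theorem \ref{thm:Arnold} no rank one groups occur. So
$G$ is minimal and $\Phi G\ne0$. If $\Phi G=X\oplus Y$, then $G$ is nearly
isomorphic to $G_X\oplus G_Y$, and hence $X=0$ or $Y=0$. Thus $\Phi G$ is
indecomposable. Since $G$ is minimal, Proposition \ref{prop:near} shows that
$\Phi G$ determines $G$ up to near-isomorphism.

Conversely, let $X$ be indecomposable and $G_X=G_1\oplus G_2$. Both sides of
\eqref{eq:rank} are additive, so $G_1$ and $G_2$ are minimal. One of the objects
$\Phi G_i$ is zero, and then $G_i=0$. So $G_X$ is indecomposable. Its rank is
greater than one, since it differs from its regulator.
\end{proof}

\begin{cor}\label{cor:type}
The $(T,p^m)$-groups have bounded type if and only if $\calS(T,m)$ has finite
type. The homocyclic ones have bounded type if and only if $\calS(T,m)$ has only
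finitely many indecomposable objects with $U$ free.
\end{cor}

\begin{proof}
A minimal group satisfies $d(U)\le\rk G\le|T|\,d(U)$.
\end{proof}

\begin{lem}\label{lem:core}
If $T$ is a chain, then $\calS(T,m)=0$. Otherwise, restriction to the core
$T^\circ$ is an equivalence $\calS(T,m)\to\calS(T^\circ,m)$.
\end{lem}

\begin{proof}
If $T$ is a chain, then \eqref{eq:sep} for its least element says that $U=0$.
Otherwise $T$ has at least two minimal elements, and they all lie in $T^\circ$.
For these elements, \eqref{eq:sep} involves only indices in $T^\circ$.

Let $\sigma\notin T^\circ$ and $\rho\in T^\circ$. They lie above a common minimal
element, so they are comparable. Since $T^\circ$ is closed downwards,
$\rho<\sigma$. Hence \eqref{eq:sep} forces $K_\sigma=0$.
\end{proof}

\section{Forests with two minimal elements}

In this section $T=(a,b)$ with $1\le a\le b$, and $P=(a-1,b-1)$. Condition
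\eqref{eq:sep} says exactly that $K_\tau=0$ for the two maximal elements $\tau$.
Therefore
\begin{equation}\label{eq:two}
\calS(T,m)\cong\sub(P,m),
\end{equation}
and the homocyclic groups correspond to $\fsub(P,m)$.

\subsection{A point and a chain}

\begin{prop}\label{prop:1b}
The $((1,b),p^m)$-groups have bounded type if and only if $\calS_b(\Lambda)$ has
finite type. For $b\ge2$, the homocyclic ones have bounded type if and only if
$\calS_{b-1}(\Lambda)$ has finite type.
\end{prop}

\begin{proof}
Here $P$ is a chain with $b-1$ elements. Apply \eqref{eq:two}, Corollary
\ref{cor:type} and Lemma \ref{lem:hull}.
\end{proof}

\subsection{Tiled orders}
A general finiteness criterion for poset representations over $\Lambda$ is due to
Plahotnik \cite{Pl}, see also \cite{AS}. We derive the few cases we need from
Theorem \ref{thm:ZK}, so that they can be checked directly.

For a finite poset $V$, let $\Pi(V,m)$ be the poset of symbols $v^i$ with
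$v\in V$ and $i\in\Z$, where
$$v^i\le w^j\iff(v\le w\text{ and }i\le j)\ \text{ or }\ j-i\ge m .$$
We call $i$ the level of $v^i$.

\begin{lem}\label{lem:tiled}
For every finite poset $Q$, the category $\fsub(Q,m)$ has finite type if and only
if $\Pi(Q^*,m)$ has no critical subposet. The category $\sub(Q,m)$ has finite
type if and only if $\Pi(Q^{**},m)$ has none.
\end{lem}

\begin{proof}
Let $V=Q^*$, with greatest element $z$. Let $\Gamma$ be the tiled order with
$c_{vw}=0$ for $v\le w$ and $c_{vw}=m$ otherwise. A right $\Gamma$-lattice is the
same as a family of full $\Z_p$-lattices $L_v$ in a $\Q_p$-space with
$p^{c_{vw}}L_v\subseteq L_w$. Equivalently, the family is increasing and
$p^mL_z\subseteq L_v$ for all $v$.

Reduction modulo $p^mL_z$ gives an object of $\fsub(Q,m)$. Free
$\Lambda$-modules and their isomorphisms lift to $\Z_p$. So reduction is a
bijection on isomorphism classes, and it respects direct sums. Moreover
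$p^j\Gamma_w\subseteq p^i\Gamma_v$ if and only if $j-i\ge c_{vw}$. Thus the poset
in Theorem \ref{thm:ZK} is opposite to $\Pi(V,m)$. This proves the first claim.
The second follows from Lemma \ref{lem:hull}.
\end{proof}

For a subset $Z$ of a poset, let $Z^\perp$ be the set of elements that are
incomparable with all elements of $Z$.

\begin{lem}\label{lem:test}
Let $\Pi$ be a poset and $X\subseteq\Pi$ a chain such that $\Pi\setminus X$ has
no antichain with three elements. If $\Pi$ has a critical subposet, then some
$Z\subseteq X$ has one of the following properties:
\begin{enumerate}[label=\rm(\alph*)]
\item $|Z|=1$, and $Z^\perp$ contains $(3,3)$ or $(2,5)$;
\item $|Z|=2$, and $Z^\perp$ contains $(2,2)$ or $(1,3)$;
\item $|Z|=4$, and $Z^\perp$ is not empty.
\end{enumerate}
\end{lem}

\begin{proof}
There is no antichain with four elements, and every antichain with three elements
has exactly one element in $X$. So among three mutually incomparable chains, one
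is contained in $X$. For $(2,2,2)$, $(1,3,3)$ and $(1,2,5)$, this gives (a), (b)
or (c) according as that chain has one element, two or three elements, or five
elements.

Consider a subposet $(N,4)$, and let $C$ be its chain. If $C\subseteq X$, then
(c) holds. Otherwise each of the incomparable pairs $\{n_1,n_3\}$, $\{n_1,n_4\}$,
$\{n_2,n_4\}$ has exactly one element in $X$. Hence $X$ contains
$Z=\{n_1,n_2\}$ or $Z=\{n_3,n_4\}$. Then $Z^\perp$ contains $C\cup\{n_4\}$ or
$C\cup\{n_1\}$ respectively, and (b) holds.
\end{proof}

\subsection{Two longer chains}

\begin{prop}\label{prop:ab}
Let $T=(a,b)$ with $2\le a\le b$, and let $m\ge2$.
\begin{enumerate}
\item The $(T,p^m)$-groups have bounded type if and only if $m=2$, $a=2$ and
$b\le4$.
\item The homocyclic ones have bounded type if and only if the condition in
{\rm(1)} holds, or $m=3$ and $a=b=2$.
\end{enumerate}
\end{prop}

\begin{proof}
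Write $x_1<\dots<x_{a-1}$ and $y_1<\dots<y_{b-1}$ for the chains of $P$. Let
$P^*=P\cup\{z\}$ and $P^{**}=P^*\cup\{z'\}$. By \eqref{eq:two}, Corollary
\ref{cor:type} and Lemma \ref{lem:tiled}, we have to look for critical subposets
of $\Pi(P^{**},m)$ in (1) and of $\Pi(P^*,m)$ in (2).

The following subposets are critical. In each row the levels differ by less than
$m$, so the order is the product order.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
(a,b)&m&\text{subposet}&\text{shape}\\ \hline
(3,3)&\ge2&x_2^0,\ x_1^1,\ y_2^0,\ y_1^1&(1,1,1,1)\\
(2,5)&\ge2&x_1^0<x_1^1,\ \ y_3^0<y_4^0,\ \ y_1^1<y_2^1&(2,2,2)\\
(2,3)&\ge3&z^0,\ x_1^1,\ y_2^1,\ y_1^2&(1,1,1,1)\\
(2,2)&\ge4&z^0<z^1,\ \ x_1^2<x_1^3,\ \ y_1^2<y_1^3&(2,2,2)\\ \hline
(2,2)&\ge3&(z')^0,\ z^1,\ x_1^2,\ y_1^2&(1,1,1,1)
\end{array}
$$
The first four lie in $\Pi(P^*,m)$, and all five lie in $\Pi(P^{**},m)$. They
persist when $a$ and $b$ increase. This proves that the conditions in (1) and (2)
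are necessary. For sufficiency it is enough to treat two cases.

\smallskip
{\it Case 1: homocyclic groups, $(a,b)=(2,2)$ and $m=3$.}
Let $X=\{z^i:i\in\Z\}$. Its complement in $\Pi(P^*,3)$ is a union of two chains,
and
$$\{z^i\}^\perp=\{x_1^{i+1},x_1^{i+2},y_1^{i+1},y_1^{i+2}\}.$$
So for $Z\subseteq X$ with $|Z|=1,2,4$, the set $Z^\perp$ has at most $4,2,0$
elements respectively. By Lemma \ref{lem:test} there is no critical subposet.

\smallskip
{\it Case 2: all groups, $(a,b)=(2,4)$ and $m=2$.}
Write $x=x_1$, $y_4=z$ and $y_5=z'$, and let $X=\{x^i:i\in\Z\}$. For $i\le j$,
the elements $y_k^i$ and $y_l^j$ are incomparable if and only if $j=i+1$ and
$l<k$. So the complement of $X$ has no antichain with three elements. Moreover
$$\{x^i\}^\perp=\{y_k^{i-1}:k\le5\}\cup\{y_k^i,\ y_k^{i+1}:k\le3\}.$$
No element lies in four of these sets, which excludes (c) of Lemma
\ref{lem:test}.

For $i<j$, the set $\{x^i,x^j\}^\perp$ is contained in
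$\{y_k^i,y_k^{i+1}:k\le3\}$. The only incomparable pairs there are
$$\{y_2^i,y_1^{i+1}\},\qquad\{y_3^i,y_1^{i+1}\},\qquad\{y_3^i,y_2^{i+1}\}.$$
But $(2,2)$ has four incomparable pairs, and $(1,3)$ has three with a common
element. This excludes (b).

Finally, every incomparable pair in $\{x^i\}^\perp$ has exactly one member of
level $i$. So of two non-empty mutually incomparable chains in this set, one lies
in level $i$. Let $y_k^i$ and $y_l^i$ be its least and greatest elements, so that
it has at most $l-k+1$ elements. The other chain lies in
$\{y_h^{i-1}:h>l\}\cup\{y_h^{i+1}:h<k\}$, which has $(5-l)+(k-1)$ elements.
Together the two chains have at most five elements. This excludes (a).
\end{proof}

\section{Forests with at least three minimal elements}

\subsection{Unbounded cases}
For $T=(1,1,1)$, an object of $\calS(T,m)$ is a module with three submodules, any
two of which meet in zero.

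\begin{prop}\label{prop:wide}
The following classes have unbounded type:
\begin{enumerate}
\item the $((1,1,1),p^m)$-groups, for $m\ge2$;
\item the homocyclic $((1,1,1,1),p^m)$-groups, for $m\ge1$;
\item the homocyclic $((1,1,2),p^m)$-groups, for $m\ge2$;
\item the homocyclic $((1,1,1),p^m)$-groups, for $m\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct arbitrarily large indecomposable objects and apply Corollary
\ref{cor:type}. A non-zero summand of $U$ meets $\soc U$. So an object is
indecomposable if each of its idempotent endomorphisms acts on $\soc U$ as $0$ or
$1$.

For an $\F_p$-space $V$, let $V_1=V\oplus0$, let $V_2=0\oplus V$, and let $V_3$
be the diagonal in $V\oplus V$. An endomorphism of $V\oplus V$ that preserves
these subspaces has the form $e\oplus e$. In (1)--(3) take $V=\F_{p^n}$ with
$n\ge2$, and let $V_4$ be the graph of multiplication by a generator of this
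field. Any two of $V_1,\dots,V_4$ meet in zero, and the endomorphisms preserving
all four form a field.

(1) Take $U\cong(\Z/p^2)^n\oplus(\Z/p)^n$. Identify $\soc U$ with $V\oplus V$ in
such a way that $pU=V_4$. Every endomorphism preserves $pU$, so $(U;V_1,V_2,V_3)$
is indecomposable.

(2) Take a free module with socle $V\oplus V$, together with the submodules
$V_1,\dots,V_4$.

(3) Write $T=\{\alpha,\beta,\gamma<\gamma'\}$, and let $U$ be as in (1). In
$I(U)$ put $K_\alpha=V_1$, $K_\beta=V_2$, $K_{\gamma'}=V_3$ and $K_\gamma=U$.
This object satisfies \eqref{eq:sep}, and it is indecomposable by Lemma
\ref{lem:hull}.

(4) By Theorem \ref{thm:Kleiner} there are arbitrarily large spaces $V$ with
three flags $V\supseteq V_i'\supseteq V_i''$ $(i=1,2,3)$ that together form an
indecomposable system. View the $i$-th flag inside $V_i\cong V$. Let $U$ be free
with socle $V\oplus V$.

Choose a basis of $V_i$ adapted to its flag. Divide the basis vectors in $V_i''$
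by $p^2$, divide the other basis vectors in $V_i'$ by $p$, and keep the rest.
This is possible in $U$ because $m\ge3$. Let $K_i$ be the submodule generated by
the resulting elements. It is the direct sum of the corresponding cyclic modules,
so
$$\soc K_i=V_i,\qquad\soc(pK_i)=V_i',\qquad\soc(p^2K_i)=V_i''.$$
Any two of the $K_i$ meet in zero. An endomorphism of $(U;K_1,K_2,K_3)$ acts on
the socle as $e\oplus e$, where $e$ preserves the three flags. Hence the object
is indecomposable.
\end{proof}

\subsection{The forests $W_s$}

\begin{prop}\label{prop:W}
For every $s\ge0$, the homocyclic $(W_s,p^2)$-groups have bounded type.
\end{prop}

\begin{proof}
Here $\Lambda=\Z/p^2$. By Corollary \ref{cor:type} and Lemma \ref{lem:hull}, it
is enough to bound the length of the indecomposable objects of $\calS(W_s,2)$
with $U=K_\alpha+K_\beta+K_\gamma$. Fix such an object. By \eqref{eq:sep} we have
$K_\alpha\cap K_\gamma=K_\beta\cap K_\gamma=0$.

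\smallskip
{\it Step 1: a quiver representation.} Let
$$D=\{(x,y,z)\in K_\alpha\oplus K_\beta\oplus K_\gamma:\ x+y+z=0\},$$
with projections $\pi_\alpha,\pi_\beta,\pi_\gamma$. The first two are injective.
Put $E_0=\Ker\pi_\gamma$, and $E_i=\{(x,-x,0):x\in K_{\rho_i}\}$ for
$1\le i\le s$. Let $X$ be the quiver representation formed by the inclusions
$E_s\subseteq\dots\subseteq E_0\subseteq D$ and the three projections.

The given object is recovered from $X$ by an additive construction. Indeed, $U$
is the cokernel of $D\to K_\alpha\oplus K_\beta\oplus K_\gamma$, and
$K_{\rho_i}=\pi_\alpha(E_i)$. A non-zero summand of $X$ is non-zero at one of
$K_\alpha,K_\beta,K_\gamma$, so it gives a non-zero summand of the object. Hence
$X$ is indecomposable. It is enough to bound its length.

\smallskip
{\it Step 2: a monic representation.} Choose a free module $F$ and an epimorphism
$\varepsilon:F\to K_\gamma$. Let $X'$ be obtained from $X$ by adding $F$ at each
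of $D,K_\alpha,K_\beta,K_\gamma$, with identity maps between the copies. So $X$
is a summand of $X'$. Put $D'=D\oplus F$. After an automorphism of
$K_\gamma\oplus F$, the map $D'\to K_\gamma\oplus F$ becomes $(q,g)$, where
$$q(d,t)=\pi_\gamma(d)+\varepsilon(t),\qquad g(d,t)=t .$$
The map $q$ is surjective. Its kernel $E$ satisfies $E\cap\Ker g=E_0$.

The chain $E_s\subseteq\dots\subseteq E_0\subseteq E\subseteq D'$ and the
embeddings of $D'$ in $K_\alpha\oplus F$ and $K_\beta\oplus F$ form a monic
representation $Y$ of a quiver of type $\mathbb D_{s+5}$. By Theorem
\ref{thm:GKKP}, we have $Y=\bigoplus_{j\ge1}Y^j$, where the lengths of the $Y^j$
are bounded independently of $X$. Write $E_0^j\subseteq E^j\subseteq D^j$ for the
components of $Y^j$ at $E_0$, $E$ and $D'$.

\smallskip
{\it Step 3: extending the decomposition.} The map $q$ identifies $K_\gamma$ with
$\bigoplus_jD^j/E^j$. The kernel of $g|_E$ is $\bigoplus_jE_0^j$, so
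$g(E)=\bigoplus_jg(E^j)$. Write $F=F^0\oplus\bigoplus_{j\ge1}F^j$, where $F^j$ is
an injective envelope of $g(E^j)$. Extend $g|_{E^j}$ to a map $g^j:D^j\to F^j$,
and let $g'=\bigoplus_jg^j:D'\to F$.

The difference $g-g'$ vanishes on $E$. So it equals $hq$ for some
$h:K_\gamma\to F$. A further automorphism of $K_\gamma\oplus F$ therefore turns
$(q,g)$ into $(q,g')$. It follows that $X'$ is a direct sum of the following
pieces:
\begin{itemize}
\item copies of $\Lambda$ placed at the vertex of $K_\gamma$, coming from $F^0$;
\item for each $j$, the representation obtained from $Y^j$ by omitting $E^j$ and
adding the map $D^j\to D^j/E^j\oplus F^j$.
\end{itemize}
The length of $F^j$ is at most twice that of $E^j$, so all pieces have bounded
length. By the Krull--Schmidt theorem, $X$ is a summand of one of them.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
If $T$ has one minimal element, it is a chain, and both classes have bounded type
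by Lemma \ref{lem:core} and Corollary \ref{cor:type}. Otherwise the same two
results allow us to replace $T$ by its core.

Suppose that $T$ has two minimal elements, so that $T=(a,b)$ with $a\le b$. For
$a=1$ both theorems follow from Proposition \ref{prop:1b} and Theorem
\ref{thm:Pl}. For $a\ge2$ they are Proposition \ref{prop:ab}.

Suppose that $T$ has at least three minimal elements. By Proposition
\ref{prop:wide}(1), the $(T,p^m)$-groups have unbounded type. This completes the
proof of Theorem \ref{thm:A}.

Assume that the homocyclic groups have bounded type. By Proposition
\ref{prop:wide}(2)--(4), we have $m=2$, there are exactly three minimal elements,
and $T$ does not contain $(1,1,2)$. The last condition shows that each
non-minimal element lies above at least two minimal elements. As $T$ is its own
core, it lies above exactly two.

Any two non-minimal elements therefore lie above a common minimal element, so
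they are comparable. It follows that they lie above the same two minimal
elements. Hence $T=W_s$ for some $s$. Conversely, $W_s$ with $m=2$ has bounded
type by Proposition \ref{prop:W}. This completes the proof of Theorem
\ref{thm:B}. \qed

\section{Examples}\label{sec:ex}

\subsection{Numbers of indecomposable groups}
Let $n_b(m)$ be the number of near-isomorphism classes of indecomposable
$((1,b),p^m)$-groups in which all $b+1$ types are critical. Let $h_b(m)$ be the
number of homocyclic ones among them.

\begin{cor}
For every prime $p$,
$$n_2(4)=12,\quad n_2(5)=40,\quad n_4(3)=24,\quad h_3(4)=9,\quad h_3(5)=36 .$$
\end{cor}

\begin{proof}
By Theorem \ref{thm:bij} and \eqref{eq:two}, $n_b(m)$ counts the indecomposable
chains $0\subsetneq U_1\subsetneq\dots\subsetneq U_b$. Let $N_b(m)$ be the number
of all indecomposable objects of $\calS_b(\Lambda)$. Deleting repetitions in a
chain gives
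$$N_b(m)=\sum_{j=1}^b\binom bj\,n_j(m).$$
Clearly $n_1(m)=m$. By Richman and Walker \cite{RW}, see also
\cite[Section 4]{Kv}, we have $N_2(m)=10,20,50$ for $m=3,4,5$. We also have
$N_3(3)=27$ and $N_4(3)=84$. These two numbers are read off from the
Auslander--Reiten quivers over $\F_p[x]/(x^3)$ in \cite{XZZ}, and they are the
same over $\Z/p^3$ by \cite{GKKP}. Hence $n_2(m)=4,12,40$ for $m=3,4,5$, while
$n_3(3)=6$ and $n_4(3)=24$.

Let $b\ge2$. By Lemma \ref{lem:hull}, a chain counted by $h_b(m)$ has
$U_b=I(U_{b-1})$. The last inclusion is strict exactly when $U_{b-1}$ is not
free. So $h_b(m)=n_{b-1}(m)-h_{b-1}(m)$, with $h_1(m)=1$. This gives
$h_3(m)=n_2(m)-m+1$.
\end{proof}

The values $n_2(3)=4$ and $n_3(3)=6$ agree with Theorems \ref{thm:MS} and
\ref{thm:13}. The recursion also gives $h_5(3)=20$, the number found in
\cite{A17}.

\subsection{An explicit group}
The proof of Lemma \ref{lem:dense} turns any list of indecomposable subgroup
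embeddings into a list of groups with generators.

\begin{exm}
Let $T=\{\alpha,\ \beta_1<\beta_2\}$ and $m=5$. Take
$$U=(\Z/p^5)e_1\oplus(\Z/p)e_2,\qquad K=\langle pe_1+e_2\rangle .$$
The pair $(U,K)$ is indecomposable. Otherwise $K$ would lie in a cyclic summand
of $U$. This is impossible, since its generator has height $0$ while $p$ times
the generator has height $2$.

For $K_{\beta_1}=K$ and $K_\alpha=K_{\beta_2}=0$ we may choose
$$u_\alpha(e_1)=(1,0),\quad u_\alpha(e_2)=(0,p^4),$$
$$u_{\beta_1}(e_1)=p^3,\quad u_{\beta_1}(e_2)=-p^4,\qquad
u_{\beta_2}(e_1)=1,\quad u_{\beta_2}(e_2)=0 .$$
Let $A,B_1,B_2$ be groups between $\Z$ and $\Z_{(p)}$ of types
$\alpha,\beta_1,\beta_2$, and let $R=Ax_1\oplus Ax_2\oplus B_1y_1\oplus B_2y_2$.
Then
$$G=R+\Z\,p^{-5}(x_1+p^3y_1+y_2)+\Z\,p^{-1}(x_2-y_1)$$
is indecomposable of rank four, with regulator quotient $\Z/p^5\oplus\Z/p$. It
represents one of the $40$ classes above.
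\end{exm}

\end{document}
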